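\documentclass[11pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{frontmatter}

\title{Common neighbors in the Saxl graphs of primitive groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite nonregular primitive permutation group. Two points are adjacent in the generalized Saxl graph of $G$ if they lie in a common base of minimal size. Burness and Giudici conjectured, for base size two, that any two vertices have a common neighbor, and Freedman, Huang, Lee and Rekv\'enyi extended the conjecture to all base sizes. Both conjectures were recently disproved, and there are solvable counterexamples. We prove both conjectures for groups of odd order. More precisely, if $|G|$ is odd and $p$ is the smallest prime dividing the order of a point stabilizer, then any $p-1$ vertices have a common neighbor. This follows from a theorem on completely reducible linear groups of odd order in odd characteristic: if each of $p-1$ subgroups has a regular orbit, then arbitrary translates of their sets of regular vectors have a common point. In the latter result the number $p-1$ is best possible for every odd prime $p$.
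\end{abstract}

\begin{keyword}
Saxl graph \sep base size \sep groups of odd order \sep regular orbits \sep semilinear groups \sep distinguishing colorings
\MSC[2020] 20B15 \sep 20D10
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Regular orbits of finite linear groups are closely tied to small bases of permutation groups, and once a regular orbit is known to exist, it is natural to ask how the regular vectors are distributed. Let $G$ be a finite nonregular primitive permutation group. A \emph{base} of $G$ is a set of points with trivial pointwise stabilizer, and $b(G)$ is the least size of a base. The \emph{generalized Saxl graph} $\Sigma(G)$ has the points as its vertices, two of them being adjacent if they lie in a common base of size $b(G)$. For $b(G)=2$ this graph was introduced by Burness and Giudici, who conjectured that any two of its vertices have a common neighbor \cite[Conjecture 4.5]{BG20}. The definition and the conjecture were extended to arbitrary base size by Freedman, Huang, Lee and Rekv\'enyi \cite[Conjecture 1.2]{FHLR24}. For an affine group $G=V\rtimes H$ with $b(G)=2$, the conjecture says that every vector of $V$ is the sum of two vectors in regular orbits of $H$.

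The conjectures hold for almost simple groups with solvable point stabilizers \cite{BH22,FHLR24}. In the affine case less is known. They hold for groups of rank three \cite{FHLR24}, and for groups of base size two whose point stabilizer is almost quasisimple of sporadic type \cite{LP23,RT26}. In general, however, they are false: Rizzoli and Thomas recently constructed counterexamples of every base size \cite[Theorem 1.2]{RT26}. Among their examples of base size two are infinitely many solvable groups, whose orders are divisible only by $2$ and $3$ \cite[Section 3]{RT26}.

So solvability does not suffice, and the question arises whether the conjectures hold for groups of odd order. For these groups $b(G)\le3$ by a theorem of Seress \cite[Theorem 1.3]{Se96}. The usual argument for common neighbors, which is to show that more than half of all vectors are regular, is not available, since the proportion of regular vectors can be positive and arbitrarily small (Example~\ref{ex:saxl}). Our main result answers the question affirmatively, in a form which becomes stronger as the smallest prime grows.

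\begin{mainthm}\label{thmA}
Let $G$ be a finite nonregular primitive permutation group of odd order, and let $p$ be the smallest prime dividing the order of a point stabilizer. Then any $p-1$ vertices of $\Sigma(G)$ have a common neighbor.
\end{mainthm}

As $p-1\ge2$, this settles both conjectures in the case of odd order.

\begin{maincor}\label{corB}
The conjectures of Burness and Giudici and of Freedman, Huang, Lee and Rekv\'enyi hold for all primitive groups $G$ of odd order. In particular, $\Sigma(G)$ has diameter at most $2$.
\end{maincor}

Theorem~\ref{thmA} is close to best possible: whenever $2p+1$ is a prime, there is a group with $b(G)=2$ in which some $p+1$ vertices have no common neighbor (Example~\ref{ex:saxl}). The case of exactly $p$ vertices is left open (Question~\ref{q1}).

We derive Theorem~\ref{thmA} from a result on linear groups which involves several subgroups at once.

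\begin{mainthm}\label{thmC}
Let $p$ be an odd prime, let $H$ be a finite group whose order has no prime divisor less than $p$, and let $V$ be a faithful completely reducible $H$-module of odd order, possibly of mixed characteristic. Let $H_1,\ldots,H_{p-1}$ be subgroups of $H$, each of which has a regular orbit on $V$, and let $t_1,\ldots,t_{p-1}\in V$. Then there exists $x\in V$ such that
\[
C_{H_j}(x-t_j)=1\qquad\text{for } 1\le j\le p-1.
\]
\end{mainthm}

The subgroups $H_j$ need not act completely reducibly. For $p=3$ we obtain the following.

\begin{maincor}\label{corD}
Let $H$ be a group of odd order and let $V$ be a faithful completely reducible $H$-module of odd order. If a subgroup of $H$ has a regular orbit on $V$, then every vector of $V$ is the sum of two vectors lying in regular orbits of this subgroup. If two subgroups of $H$ have regular orbits on $V$, then some vector lies in a regular orbit of both.
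\end{maincor}

For every odd prime $p$, Theorem~\ref{thmC} fails for $p$ subgroups, even if $V$ is irreducible and all $t_j$ are zero (Example~\ref{ex:sharp}). Neither the complete reducibility of $V$ nor the assumption that $|V|$ is odd can be dropped (Examples~\ref{ex:red} and~\ref{ex:even}).

Our proof builds on a known method for a single vector. One decomposes $V$ into primitive blocks. A group of odd order has at least two orbits on the nonzero vectors of each block, for instance because it cannot map $v$ to $-v$. These orbits serve as colors, and Gluck's theorem on trivial set stabilizers \cite[Corollary 1]{Gl83} then disposes of the group permuting the blocks. Arguments of this kind occur in \cite{Es91,Se96}, and we follow the form given by Keller \cite[Lemma 2.13 and Proposition 7.1]{Ke26}, in which the colors are changed without enlarging the stabilizer in the kernel of the action on the blocks. In our situation the $p-1$ vectors $x-t_j$ cannot be chosen independently, and changing the sign of a component of one of them may spoil the others. We replace sign changes by a weaker property: in any block, the color of any one of these vectors can be changed while all of them stay regular for the kernel. This is proved with character sums for semilinear blocks (Section~\ref{sec:semilinear}), and by counting fixed vectors as in \cite{Es91} for the other blocks (Section~\ref{sec:quasi}). Modifying one semilinear component at a time is a device that also appears in the work of Keller and Yang on $p$-regular orbits \cite{KY11}. The main new ingredient is a version of Gluck's theorem for $p-1$ dependent colorings (Section~\ref{sec:color}). The parts are put together in Section~\ref{sec:proofs}.

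We fix some conventions. Groups and modules are finite, and modules are regarded as modules over prime fields. A completely reducible module of mixed characteristic is a direct sum of irreducible modules over possibly different fields. Throughout, $p$ is an odd prime and
\[
k=p-1.
\]
As in \cite{Ke26}, a group is \emph{$p$-rough} if its order has no prime divisor less than $p$. Such a group is solvable by \cite{FT63}. Note that a $p$-rough group $X$ has at most $(|X|-1)/k$ subgroups of prime order. A vector $v$ is \emph{$X$-regular} if its stabilizer $C_X(v)$ is trivial, and $C_V(g)$ is the fixed space of $g$ on $V$. An irreducible module is \emph{quasiprimitive} if its restriction to every normal subgroup is homogeneous; primitive modules have this property. For a finite field $\F$, we denote by $\Gamma(\F)$ the group of all maps $x\mapsto ax^\sigma$ with $a\in\F^\times$ and $\sigma$ a field automorphism, and we identify $\F^\times$ with the subgroup of multiplications.

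\section{Auxiliary results}\label{sec:aux}

We first collect what we need about solvable linear groups.

\begin{theorem}[{\cite[Theorem 3.5]{MW93}}]\label{order}
Let $X$ be a group of odd order and let $V\ne0$ be a faithful completely reducible $X$-module over a finite field of odd characteristic. Then $|X|\le|V|^{3/2}/24^{1/3}$. In particular, $|X|\le|V|^{3/2}/2$.
\end{theorem}

\begin{lemma}\label{GL2}
Let $s$ be an odd prime and let $X\le\GL(2,s)$ be completely reducible of odd order. If $X$ is irreducible, then $|X|$ and $s+1$ have a common prime divisor. If $X\le\SL(2,s)$, then $|X|\le(s+1)/2$.
\end{lemma}

\begin{proof}
By the Fong--Swan theorem, the degrees of the absolutely irreducible representations of $X$ are odd. Hence $X$ is abelian, and it is either diagonalizable or a nonscalar subgroup of $\GF(s^2)^\times$. Both assertions follow.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{Ya11}, \cite[Theorem 2.1]{YVV22}}]\label{structure}
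Let $L\ne1$ be a solvable group and let $W$ be a faithful irreducible quasiprimitive $L$-module. Then every abelian normal subgroup of $L$ is cyclic, and $L$ has normal subgroups $Z\le U\le F\le A$ and $E\le F$ with the following properties.
\begin{itemize}
\item[(a)] $U$ is cyclic, $A=C_L(U)$, $F=EU$, $C_L(F)\le F$, and $E\cap U=Z(E)=Z$. The group $E$ is a direct product of extraspecial groups for distinct primes. We write $|F:U|=|E:Z|=e^2$.
\item[(b)] $E/Z$ is a completely reducible $L$-module. The group $A/F$ acts faithfully on it and induces a symplectic group on each of its Sylow subgroups.
\item[(c)] Let $r$ be the order of an irreducible $U$-submodule of $W$, and let $a$ be its dimension over the prime field. Then $|U|$ divides $r-1$, $|L:A|$ divides $a$, and $|W|$ is a power of $r^e$.
\end{itemize}
\end{theorem}

If $e=1$, then $W$ can be identified with a field $\F$ such that $L\le\Gamma(\F)$ and $1\ne U\le\F^\times$ (see \cite[Theorem 2.1 and Lemma 2.2]{MW93}).

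\begin{lemma}\label{fixed}
In the situation of Theorem~\ref{structure}, let $|L|$ be odd, let $e>1$, and let $g\in L$ have prime order.
\begin{itemize}
\item[(a)] $|C_W(g)|\le|W|^{2/3}$.
\item[(b)] If $e$ is a prime power and coprime to $|A:F|$, then $|C_W(g)|\le|W|^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $W_U$ is homogeneous, $U$ generates a field of endomorphisms of $W$, and $F$ acts linearly over this field. Let $1\ne h\in F$. If $h\in U$, then $C_W(h)=0$. Otherwise $h^y=hz$ for some $y\in E$ and $1\ne z\in Z$. Then $h$, $hz$ and $hz^2$ are conjugate, and their fixed spaces are eigenspaces of $h$ for three distinct eigenvalues. So $|C_W(h)|\le|W|^{1/3}$ in both cases. This covers $g\in F$. If $g\notin F$, choose $y\in F$ with $h=g^{-1}g^y\ne1$. Then $h\in F$ and $C_W(g)\cap C_W(g^y)\le C_W(h)$, whence $|C_W(g)|^2\le|W|^{4/3}$.

(b) By parts (1), (3) and (5) of \cite[Lemma 2.4]{YVV22}, the bound holds for elements of prime order in $F$ and in $L\setminus A$, and for elements of $A\setminus F$ whose order is an odd prime not dividing $e$. Our hypothesis leaves no other case.
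\end{proof}

Next we recall Weil's estimate, in a slightly weakened form.

\begin{theorem}[{see \cite[Theorem 5.41]{LN97}}]\label{Weil}
Let $\F$ be a field of order $q$, let $T\subseteq\F$, and let $\psi_u$, for $u\in T$, be characters of $\F^\times$, not all trivial. Then
\[
\Big|\sum_{x\in\F\setminus T}\ \prod_{u\in T}\psi_u(x-u)\Big|\le|T|\sqrt q.
\]
\end{theorem}

\begin{lemma}\label{avoid}
Let $\F$ be a field of order $q$ and let $T\subseteq\F$ with $|T|\le k$. Consider at most $n$ conditions of the form $x-u\notin C$, where $u\in T$ and $C$ is a coset of a subgroup of prime index in $\F^\times$. Suppose that, for each $u$ and each prime $s$, fewer than $s$ of the conditions involve $u$ and the index $s$. If $\sqrt q\ge2^nk$, then some $x\in\F\setminus T$ satisfies all the conditions.
\end{lemma}

\begin{proof}
Consider a pair $(u,s)$ that occurs, and let $m$ be the number of distinct cosets excluded for it, so that $1\le m<s$. The indicator function on $\F^\times$ of the complement of these cosets is a linear combination of the $s$ characters of order dividing $s$. The trivial character has the coefficient $\alpha=1-m/s$. By Parseval's identity and the Cauchy--Schwarz inequality, the absolute values of the other coefficients add up to at most
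\[
\sqrt{(s-1)\alpha(1-\alpha)}=\alpha\sqrt{\frac{(s-1)m}{s-m}}\le\alpha m,
\]
where we have used that $s-1\le m(s-m)$. So the absolute values of all coefficients add up to at most $\alpha(1+m)\le2^m\alpha$.

Evaluate each of these functions at the corresponding $x-u$, multiply them, and sum over $x\in\F\setminus T$. Let $\beta>0$ be the product of the numbers $\alpha$. Characters belonging to different primes $s$ have coprime orders, so Theorem~\ref{Weil} applies to every term of the expansion except the one in which all characters are trivial. Hence the number of solutions is at least $\beta\big(q-k-(2^n-1)k\sqrt q\big)\ge\beta k(\sqrt q-1)>0$.
\end{proof}

\section{Semilinear groups}\label{sec:semilinear}

The nonregular vectors of a semilinear group lie in a small number of multiplicative cosets. We need the following form of this well-known fact.

\begin{lemma}\label{cosets}
Let $\F$ be a field of odd order $q$ and of degree $f$ over its prime field. Let $D\le\Gamma(\F)$ be a group of odd order with a regular orbit on $\F$. Then the set of nonzero vectors that are not $D$-regular is a union of sets $B_\ell$, one for each prime $\ell$ dividing both $f$ and $|D|$, such that each nonempty $B_\ell$ is contained in a coset of a subgroup of prime index $s$ in $\F^\times$. Here either $s\equiv1\pmod{2\ell}$, or $s=\ell$ and $\ell$ divides $q^{1/\ell}-1$.
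\end{lemma}

\begin{proof}
For such a prime $\ell$ put $r=q^{1/\ell}$, let $C_\ell$ be the set of all $c\in\F^\times$ for which the map $y\mapsto cy^r$ lies in $D$, and put
\[
B_\ell=\{x\in\F^\times\mid x^{1-r}\in C_\ell\}.
\]
Every $x\in B_\ell$ is fixed by one of these maps. Conversely, let $x\ne0$ be fixed by an element $g\in D$ of prime order $\ell$. Then $g\notin\F^\times$, so the field automorphism belonging to $g$ has order $\ell$. Thus $\ell$ divides $f$, some power of $g$ has the form $y\mapsto cy^r$, and $x\in B_\ell$.

Let $B_\ell\ne\emptyset$. Then $C_\ell$ is a coset of $D\cap\F^\times$, and so $B_\ell$ is a coset of the subgroup $\{x\in\F^\times\mid x^{1-r}\in D\cap\F^\times\}$. This subgroup contains $\GF(r)^\times$, and it is proper because $D$ has a regular orbit. So it lies in a subgroup of prime index $s$, where $s$ divides the odd number $1+r+\cdots+r^{\ell-1}$. The order of $r$ modulo $s$ is $\ell$ or $1$. In the first case $s\equiv1\pmod{2\ell}$. In the second case $s$ divides both $r-1$ and $\ell$.
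\end{proof}

\begin{proposition}\label{semi}
Let $\F$ be a field of odd order $q\ge2p+1$, let $D_1,\ldots,D_k\le\Gamma(\F)$ be $p$-rough groups with regular orbits on $\F$, and let $t_1,\ldots,t_k\in\F$. Let $1\le j_0\le k$, and let $S$ be the set of squares or the set of nonsquares in $\F^\times$. Then there exists $x\in t_{j_0}+S$ such that $x-t_j$ is $D_j$-regular for all $j$.
\end{proposition}

\begin{proof}
Let $f$ be the degree of $\F$ over its prime field, let $\pi$ be the set of primes $\ell\ge p$ dividing $f$, and put $\omega=|\pi|$ and $T=\{t_1,\ldots,t_k\}$. By Lemma~\ref{cosets}, it suffices to find $x\in(t_{j_0}+S)\setminus T$ satisfying at most $k\omega$ conditions $x-t_j\notin C_{j,\ell}$, where $\ell\in\pi$ and $C_{j,\ell}$ is a coset as described there.

\smallskip\noindent\emph{(1) The assertion holds if $\omega=0$, and also if $\pi=\{\ell\}$ and $\ell$ does not divide $q^{1/\ell}-1$.} In the first case only $|T|\le k<(q-1)/2=|S|$ values of $x$ are excluded. In the second case all the indices are at least $2p+1$, so at most $k(1+(q-1)/(2p+1))$ values are excluded. This number is less than $(q-1)/2$ if and only if $q-1>\frac23(p-1)(2p+1)$, which holds as $q\ge3^p$.

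\smallskip\noindent\emph{(2) In all other cases, $\sqrt q\ge2^{k\omega+1}k$.} If $\pi=\{\ell\}$, then now $q^{1/\ell}\ge2\ell+1$, and so $\sqrt q\ge(2p+1)^{p/2}\ge2^p(p-1)$. If $\omega\ge2$, then $f\ge5^{\omega-1}p\ge\frac52p\omega$, and
\[
\sqrt q\ge3^{5p\omega/4}\ge2^{3p\omega/2}\ge2^{k(\omega+1)}\ge2^{k\omega+1}k.
\]

\smallskip\noindent\emph{(3) Conclusion.} For $x\notin T$, the requirement $x\in t_{j_0}+S$ excludes one coset of index $2$, and no other condition involves this index. Let $s$ be an odd prime which occurs as an index, and let $h$ be the number of $\ell\in\pi$ with $s\equiv1\pmod{2\ell}$. At most $k(h+1)$ conditions involve the index $s$. If $h=0$, then $s\in\pi$, so that $s\ge p>k$. If $h\ge1$, then $s>2p^h\ge p(h+1)>k(h+1)$. By (2), Lemma~\ref{avoid} applies with $n=k\omega+1$ and yields the desired $x$.
\end{proof}

\section{Quasiprimitive groups}\label{sec:quasi}

The following proposition contains everything that we need to know about a single block.

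\begin{proposition}\label{block}
Let $L\ne1$ be a $p$-rough group and let $W$ be a faithful irreducible quasiprimitive $L$-module of odd order. Let $D_1,\ldots,D_k\le L$ have regular orbits on $W$, let $t_1,\ldots,t_k\in W$, and put
\[
Y=\{x\in W\mid x-t_j\text{ is $D_j$-regular for all } j\}.
\]
Then, for every $j$, the set $Y-t_j$ meets at least two orbits of $L$.
\end{proposition}

\begin{proof}
We use the notation of Theorem~\ref{structure}. Suppose first that $e=1$, so that $W=\F$ and $L\le\Gamma(\F)$. As $|U|\ge p$ is an odd divisor of $|\F|-1$, we have $|\F|\ge2p+1$. The group $L$ permutes the two cosets of the squares in $\F^\times$, and having odd order, it fixes both. So the assertion follows from Proposition~\ref{semi}.

From now on let $e>1$. We show that $|Y|>|L|$, which suffices.

\smallskip\noindent\emph{(1) It is enough to find a number $\varphi$ with $|L|<\varphi\le|W|/|L|$ such that $|C_W(g)|\le\varphi$ for all $g\in L$ of prime order.} Indeed, at most $(|L|-1)\varphi/k$ vectors then fail to be $L$-regular, and hence $|Y|\ge|W|-(|L|-1)\varphi\ge\varphi>|L|$.

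\smallskip\noindent\emph{(2) We have $r\equiv1\pmod{2s}$ for each prime divisor $s$ of $e$, and}
\[
|L|\le\frac{a(r-1)}2\,e^2\,|A:F|\le\frac{r^2e^2}{16}\,|A:F|.
\]
The congruence and the first inequality hold because $Z\le U$ and $|U|$ is an odd divisor of the even number $r-1$. In particular, $r\ge7$ and $r\ne9$. If $a=1$, the second inequality follows from $r^2\ge8(r-1)$. Otherwise $r\ge25$ and $a\le\log_3r\le r/8$.

\smallskip\noindent\emph{(3) $e\ne3$.} If $e=3$, then $L$ induces a completely reducible $3$-subgroup of $\GL(2,3)$ on $E/Z$, and so it acts trivially on $E/Z$. Then a noncyclic subgroup of order $9$ of the extraspecial group $E$ is normal in $L$, which is impossible.

\smallskip\noindent\emph{(4) The assertion holds if $e$ is a prime or $e=9$.} By Clifford's theorem, $A/F$ acts completely reducibly on $E/Z$. If $e$ is a prime, then $|A:F|\le(e+1)/2$ by Lemma~\ref{GL2}. If $e=9$, then $A/F$ is a subgroup of odd order of $\Sp(4,3)$ without nontrivial normal $3$-subgroups. As $|\Sp(4,3)|=2^7\cdot3^4\cdot5$, the Fitting subgroup of $A/F$ has order $1$ or $5$. It contains its centralizer, so $|A:F|\in\{1,5\}$. In both cases Lemma~\ref{fixed}(b) applies. By (1) with $\varphi=|W|^{1/2}$, it remains to check that $|L|<r^{e/2}$, and for this we use (2).

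If $e=5$, then either $r=11$ and $|L|\le375<11^{5/2}$, or $r\ge31$ and $|L|\le\frac{75}{16}r^2<r^{5/2}$. If $e\ge7$ is a prime, then $r\ge2e+1$ and $|L|\le r^2e^2(e+1)/32<r^{e/2}$. If $e=9$, then $r\ge7$ and $|L|\le\frac{405}{16}r^2<r^{9/2}$.

\smallskip\noindent\emph{(5) The assertion holds for the remaining values of $e$.} Theorem~\ref{order}, applied to each Sylow subgroup of $E/Z$, gives $|A:F|\le e^3/2$, and so $|L|\le r^2e^5/32$. By Lemma~\ref{fixed}(a) and (1) with $\varphi=|W|^{2/3}$, it is enough to show that
\[
e^5\le32\,r^{e/3-2}.
\]
For $e=15$, $21$ and $25$ we have $r\ge31$, $43$ and $11$, respectively, and the inequality holds. For $e\ge27$ it holds for all $r\ge7$, since $27^5<32\cdot7^7$ and $7^{e/3}/e^5$ is increasing in this range.
\end{proof}

\section{Simultaneous colorings}\label{sec:color}

Let $P$ be a permutation group on a finite set $\Omega$. A \emph{coloring} is a map from $\Omega$ to some set of colors. It is \emph{symmetric} if it is fixed by a nonidentity element of $P$, and \emph{asymmetric} otherwise. Two colorings are \emph{equivalent} if they lie in the same $P$-orbit. A point $a\in\Omega$ is \emph{critical} for an asymmetric coloring $c$ if some symmetric coloring differs from $c$ only at $a$.

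We start with the affine groups of prime degree. If $P\le\AGL(1,s)$ is transitive and not regular, then every symmetric coloring is fixed by an element of prime order which has a fixed point, because a coloring fixed by a nontrivial translation is constant. We call such a fixed point a \emph{center} of the coloring.

\begin{lemma}\label{prime}
Let $s$ be a prime and let $P\le\AGL(1,s)$ be a transitive nonregular $p$-rough group acting on $\GF(s)$.
\begin{itemize}
\item[(a)] Let $c$ and $c'$ be symmetric colorings with centers $z$ and $z'$, and let $\Delta$ be the set of points at which they differ. If $|\Delta|\le p-2$, then $\Delta\subseteq\{z,z'\}$.
\item[(b)] Let $c$ be a nonconstant symmetric coloring with center $z$. If $c'$ differs from $c$ at exactly one point $a$, and $a\ne z$, then $c'$ is asymmetric.
\item[(c)] If $p\ge5$, then an asymmetric coloring has at most two critical points.
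\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $B$ be a color class of $c$. Then $B\setminus\{z\}$ is a union of sets $z+b\langle\zeta\rangle$, where $\zeta\in\GF(s)^\times$ has order at least $p$. Hence $\sum_{b\in B}(b-z)^n=0$ for $1\le n\le p-1$, and therefore
\[
\sum_{b\in B}f(b)=|B|\,f(z)
\]
for all polynomials $f$ over $\GF(s)$ of degree at most $p-1$. The same holds for $c'$ and $z'$.

Suppose that $a\in\Delta\setminus\{z,z'\}$. Let $B$ and $B'$ be the sets of points to which $c$ and $c'$, respectively, give the color $c(a)$. Choose $f$ of degree at most $p-1$ which vanishes on $(\Delta\cup\{z,z'\})\setminus\{a\}$ but not at $a$. Then the sums of $f$ over $B$ and over $B'$ are both zero. But their difference is $f(a)$, a contradiction.

(b) If $c'$ is symmetric, then $a$ is a center of $c'$ by (a), and hence also of $c$. So $c$ is fixed by two nonidentity elements with different fixed points. Their commutator is a nontrivial translation, and $c$ is constant, contrary to assumption.

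(c) Let $c$ be asymmetric. For each critical point $a$ choose a symmetric coloring $c_a$ differing from $c$ only at $a$, and a center $z_a$ of $c_a$. Then $z_a\ne a$, as $c$ is asymmetric. If $b\ne a$ is also critical, then $c_a$ and $c_b$ differ exactly at $a$ and $b$. By (a) we get $\{a,b\}\subseteq\{z_a,z_b\}$, so that $b=z_a$ is determined by $a$.
\end{proof}

A \emph{system} on $\Omega$ consists of finite sets $A_i$ for $i\in\Omega$, maps $c_{j,i}$ from $A_i$ to a set of colors for $1\le j\le k$, and a nonempty subset $X\subseteq\prod_{i\in\Omega}A_i$. Each $x=(x_i)\in X$ defines $k$ colorings
\[
c_j(x)\colon i\mapsto c_{j,i}(x_i),\qquad1\le j\le k.
\]
The system is \emph{flexible} if for all $x\in X$, $i\in\Omega$ and $1\le j\le k$ there is an $x'\in X$ which agrees with $x$ outside $i$ and satisfies $c_j(x')\ne c_j(x)$. Nothing is assumed about the effect of this change on the other $k-1$ colors at $i$. We call $x\in X$ \emph{good} if all $k$ colorings $c_j(x)$ are asymmetric.

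\begin{theorem}\label{coloring}
Let $P$ be a $p$-rough permutation group on a nonempty finite set $\Omega$, and let a flexible system on $\Omega$ be given. Then for every $j$ there are good elements $x,x'\in X$ such that $c_j(x)$ and $c_j(x')$ are not equivalent.
\end{theorem}

For $p=3$ and $X=\{0,1\}^\Omega$, with all $c_{j,i}$ the identity, this contains Gluck's theorem. Steps 3 and 4 below use a first moment argument in the spirit of \cite{CNS84}.

\begin{proof}
We use induction on $d=|\Omega|$. For $d=1$ the assertion is the definition of flexibility. Observe that if $x\in X$ and $\Delta\subseteq\Omega$, then the elements of $X$ which agree with $x$ outside $\Delta$ form a flexible system on $\Delta$.

\smallskip\noindent\emph{Step 1. We may assume that $P$ is primitive.} Suppose that $\Omega$ is the disjoint union of two nonempty $P$-invariant sets $\Delta_1$ and $\Delta_2$. By induction we can first change an element of $X$ on $\Delta_1$ so that it becomes good for the group induced on $\Delta_1$. We then apply induction to $\Delta_2$, keeping the entries on $\Delta_1$ fixed, and obtain $x$ and $x'$.

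Now let $P$ be transitive, with a nontrivial system of blocks $\mathcal B$. For $B\in\mathcal B$, let $P_B$ be the group induced on $B$ by its setwise stabilizer. Let $X^*$ consist of the $x\in X$ whose restriction to each block $B$ is good for $P_B$. Applying induction to one block after the other, we see that $X^*\ne\emptyset$. We regard $X^*$ as a system on $\mathcal B$, with the sets $\prod_{i\in B}A_i$, by defining the $j$-th color of $x$ at $B$ to be the $P$-orbit of the partial coloring $c_j(x)|_B$. Two colorings of the same block $B$ lie in the same $P$-orbit only if they are equivalent under $P_B$. So the inductive hypothesis for $P_B$ says that this new system is flexible.

By induction, the theorem holds for the new system and the group induced on $\mathcal B$. Let $x\in X^*$ be good for this group. An element of $P$ fixing $c_j(x)$ fixes the $j$-th coloring of $\mathcal B$, hence fixes every block, and so is trivial by the definition of $X^*$. Thus $x$ is good for $P$. Finally, equivalent colorings of $\Omega$ give equivalent colorings of $\mathcal B$. This completes Step 1.

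\smallskip
As $P$ is solvable, we now have $d=s^m$ for a prime $s\ge p$, and $P$ is an affine group on $\GF(s)^m$ with irreducible point stabilizer.

\smallskip\noindent\emph{Step 2. The case that $m=1$, and that $P$ is regular or $p\ge5$.} If $P$ is regular, put $\kappa=1$. In this case the symmetric colorings are the constant ones, and as $d\ge3$, an asymmetric coloring has at most one critical point. If $P$ is not regular, put $\kappa=2$; then $d\ge2p+1$. By Lemma~\ref{prime}(c), in both cases an asymmetric coloring has at most $\kappa$ critical points, and $d>\kappa k$.

For $x\in X$, let $J(x)$ be the set of all $j$ for which $c_j(x)$ is asymmetric. Call a point \emph{safe} for $x$ if it is not critical for any $c_j(x)$ with $j\in J(x)$. If $x'\in X$ differs from $x$ only at a safe point, then $J(x')\supseteq J(x)$. There is always a safe point, and there are at least two if $|J(x)|<k$.

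Choose $x$ with $|J(x)|$ maximal, and suppose that $j\notin J(x)$. If $c_j(x)$ is constant, we change its color at a safe point, which by maximality leaves $J(x)$ unchanged. So we may assume that $c_j(x)$ is symmetric and not constant, and then $P$ is not regular. Now change the $j$-th color at a safe point other than a center of $c_j(x)$. By Lemma~\ref{prime}(b) this enlarges $J(x)$, a contradiction. Hence $x$ is good.

Given any $j$, change the $j$-th color of $x$ at a safe point. The resulting element $x'$ is good. Some color occurs more often in $c_j(x')$ than in $c_j(x)$, so these colorings are not equivalent.

\smallskip\noindent\emph{Step 3. A random element of $X$.} If two functions on a set are nonconstant, then some pair of elements is separated by both. Indeed, if the first function separates $a$ from $b$ and the second does not, take an element which the second function separates from $a$ and $b$; the first function separates it from one of them. Consequently, if $k\ge2$ functions on a set are nonconstant, then they are all nonconstant on some subset with at most $k$ elements.

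Number the points $1,\ldots,d$, and start with any element of $X$. At stage $i$, consider the elements of $X$ that agree with the current one outside $i$. By flexibility we can select at most $k$ of them on which each of the $k$ colors at $i$ is nonconstant. Replace the current element by one of these, chosen uniformly at random. Let $x$ be the outcome after stage $d$. Whatever happened before stage $i$, the $j$-th color at $i$ takes any prescribed value with probability at most
\[
\theta=1-1/k.
\]

Let $\mu$ be the minimum of $d-n(g)$ over the elements $g\in P$ of prime order, where $n(g)$ is the number of cycles of $g$, including fixed points. For $c_j(x)$ to be fixed by $g$, each point which is not the first one in its cycle must receive a prescribed color. This has probability at most $\theta^\mu$. Summing over $j$ and over the subgroups of prime order, we find that $x$ fails to be good with probability less than $|P|\theta^\mu$. Moreover, $c_j(x)$ lies in a given $P$-orbit with probability at most $|P|\theta^d\le|P|\theta^\mu$. Hence the theorem holds for $P$ if
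\begin{equation}\label{crit}
2|P|\le\theta^{-\mu}.
\end{equation}
A nonidentity affine map has at most $d/s$ fixed points, so that
\[
\mu\ge\Big(1-\frac1p\Big)\Big(1-\frac1s\Big)d\ge\frac{k^2d}{p^2}.
\]

\smallskip\noindent\emph{Step 4. The inequality \eqref{crit} holds in all remaining cases with $d\ne7$.} If $m=1$, then by Step 2 we have $p=3$ and $P$ is not regular. Thus $d-1$ is not a power of $2$, and $d\ge11$. Here $\theta=1/2$ and $2|P|\le d(d-1)$. As $\mu$ is an integer with $\mu\ge2(d-1)/3$, we get $d(d-1)\le2^\mu$.

Let $m\ge2$. Then $2|P|\le d^{5/2}$ by Theorem~\ref{order}. Also $d\ge(2p-1)^2$: for $m=2$ we have $s+1\ge2p$ by Lemma~\ref{GL2}, and for $m\ge3$ we have $d\ge p^3$. Suppose that $p=3$. If $d=25$, then $\mu>13$ and $2^{13}>5^5$. If $d\ge27$, then $2^\mu\ge2^{4d/9}\ge d^{5/2}$. Finally, let $p\ge5$. Then $\theta^{-\mu}\ge\exp(\mu/k)\ge\exp(kd/p^2)$. As $d/\ln d$ is increasing, it suffices to verify $kd/p^2\ge\frac52\ln d$ for $d=(2p-1)^2$. For this value, $kd/p^2\ge3(p-1)\ge5\ln(2p-1)$.

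\smallskip\noindent\emph{Step 5. The case $d=7$.} The only group left is the Frobenius group $P$ of order $21$, with $p=3$ and $k=2$. At each stage of the process in Step 3 there are exactly two choices, and they differ in both colors. So there are $128$ outcomes, and for each $j$ their $j$-th colorings are pairwise distinct.

Fix $j$, and fix the choice made at point $1$. We claim that at most $26$ of the corresponding $64$ outcomes have a symmetric $j$-th coloring. Every symmetric coloring is fixed by one of the seven subgroups $Q$ of order $3$, each of which has three orbits. In a $Q$-invariant coloring, the color of a point $i>1$ is prescribed by the earlier colors, unless $i$ is the first point of one of the two $Q$-orbits not containing $1$. So at most four outcomes have a $Q$-invariant $j$-th coloring. Call $Q$ \emph{full} if there are exactly four. In that case there are no dead ends: every initial segment of the process in which points of the same $Q$-orbit have received the same $j$-th color can be continued to an outcome whose $j$-th coloring is $Q$-invariant.

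If two of the seven subgroups are not full, then there are at most $28-2=26$ symmetric colorings. So assume that at least six are full. The group $P$ is transitive on the $21$ unordered pairs of points, and each $Q$ has six pairs inside its orbits. Hence every pair lies inside an orbit of exactly two subgroups $Q$. In particular, for each $i>1$ there is a full $Q$ for which $1$ and $i$ lie in the same orbit. Therefore an initial segment whose $j$-th coloring is constant on $\{1,\ldots,i-1\}$ can be continued so that it is constant on $\{1,\ldots,i\}$. It follows that some outcome has a constant $j$-th coloring. This outcome is counted for all seven subgroups, so there are at most $28-6=22$ symmetric colorings. The claim follows.

Allowing for both values of $j$ and both choices at point $1$, at least $128-4\cdot26=24$ outcomes are good. For each $j$ they give at least $24$ distinct colorings, and these cannot all lie in one orbit of a group of order $21$.
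\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Trivial summands of $V$ have no effect on stabilizers, so we may assume that $V\ne0$ and that $H$ fixes no nonzero vector. Every irreducible summand of $V$ is induced from a primitive module of a subgroup. We therefore have a decomposition
\[
V=\bigoplus_{i\in\Omega}W_i,
\]
where $H$ permutes the $W_i$, possibly intransitively, and $L_i=N_H(W_i)/C_H(W_i)$ acts irreducibly and primitively on $W_i$. Here $L_i\ne1$, since otherwise the sum over the $H$-orbit of a nonzero vector of $W_i$ would be a nonzero fixed vector. Let $K$ be the kernel of the action of $H$ on $\Omega$, and put $K_j=H_j\cap K$. We write $x_i$ and $t_{j,i}$ for the components of $x$ and $t_j$ in $W_i$. Define
\[
X=\{x\in V\mid x-t_j\text{ is $K_j$-regular for all } j\},
\]
and for $u\in W_i$ let $c_{j,i}(u)$ be the $H$-orbit of $u-t_{j,i}$. Note that two vectors of $W_i$ lie in the same $H$-orbit if and only if they lie in the same $L_i$-orbit.

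\smallskip\noindent\emph{(1) Let $y_1,\ldots,y_k\in V$ be such that $y_j-t_j$ is $K_j$-regular for each $j$, and let $i\in\Omega$. Then there is a set $Y\subseteq W_i$, on which every $c_{j,i}$ takes at least two values, with the following property: for each $u\in Y$ and each $j$, the vector $y_j-t_j$ remains $K_j$-regular when the $i$-th component of $y_j$ is replaced by $u$.} Let $D_j$ be the subgroup of $K_j$ fixing all components of $y_j-t_j$ other than the $i$-th. The $i$-th component has trivial stabilizer in $D_j$. So $D_j$ embeds into $L_i$ and has a regular orbit on $W_i$. After the replacement, the stabilizer of $y_j-t_j$ in $K_j$ is $C_{D_j}(u-t_{j,i})$. Thus we can take for $Y$ the set in Proposition~\ref{block}.

\smallskip\noindent\emph{(2) $X\ne\emptyset$.} Each $K_j$ has a regular orbit, so vectors $y_1,\ldots,y_k$ as in (1) exist. By (1) we can make their $i$-th components equal without changing any other component. Doing this for each $i\in\Omega$ in turn, we arrive at $y_1=\cdots=y_k\in X$.

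\smallskip\noindent\emph{(3) The sets $W_i$, the maps $c_{j,i}$ and the set $X$ form a flexible system on $\Omega$.} This follows from (2) and from (1) with $y_1=\cdots=y_k=x\in X$.

\smallskip
By Theorem~\ref{coloring}, applied to $H/K$, there is an $x\in X$ for which all colorings $c_j(x)$ are asymmetric. Let $h\in C_{H_j}(x-t_j)$. Then $h$ maps the component of $x-t_j$ in $W_i$ to its component in $W_ih$, and so $h$ fixes the coloring $c_j(x)$. Hence $h\in K\cap H_j=K_j$. As $x\in X$, we conclude that $h=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
We apply Theorem~\ref{thmC} with $p=3$. For the first assertion, let $H_1=H_2$ be the given subgroup, let $t_1=0$, and let $t_2=t$ be the given vector. Then $x$ and $t-x$ are $H_1$-regular, and their sum is $t$. For the second assertion take $t_1=t_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} and Corollary~\ref{corB}]
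As $G$ is solvable and primitive, $G=V\rtimes H$ acts affinely on a faithful irreducible $H$-module $V$ of odd order, and the point stabilizer $H$ is $p$-rough. Put $b=b(G)\ge2$, and choose a base $\{0,w_1,\ldots,w_{b-2},v\}$. Let $H_0$ be the pointwise stabilizer of $\{w_1,\ldots,w_{b-2}\}$ in $H$. Then $v$ is $H_0$-regular.

Let $t_1,\ldots,t_{p-1}$ be vertices of $\Sigma(G)$. Theorem~\ref{thmC}, with all subgroups equal to $H_0$, yields $x\in V$ such that every $x-t_j$ is $H_0$-regular. So $\{0,w_1,\ldots,w_{b-2},x-t_j\}$ is a base, and its $b$ listed members are distinct by the minimality of $b$. Translating it by $t_j$, we obtain a base of size $b$ containing the two distinct points $t_j$ and $x$. Hence $x$ is adjacent to every $t_j$. This proves Theorem~\ref{thmA}, and Corollary~\ref{corB} follows because $p\ge3$.
\end{proof}

\section{Examples}\label{sec:examples}

The following examples show the limits of our results.

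\begin{example}\label{ex:saxl}
Suppose that $q=2p+1$ is a prime, and let $Q$ be the group of squares in $\GF(q)^\times$, so that $|Q|=p$. The group $H=Q\wr C_p$ acts monomially and irreducibly on $V=\GF(q)^p$. A vector with a zero entry is fixed by a nontrivial diagonal element. A vector whose entries are all squares, or all nonsquares, is conjugate to a constant vector and so is not regular either. All other vectors are regular. Thus $G=V\rtimes H$ is primitive of odd order with $b(G)=2$.

Consider the $p+1$ vertices $(a,\ldots,a)$ with $a\in Q\cup\{0\}$. A common neighbor $x$ has no entry in $Q\cup\{0\}$. So all its entries are nonsquares, and $x$ is not adjacent to $0$, a contradiction. For $p=3$ we get a group of degree $343$ in which four vertices have no common neighbor.

If an irreducible group has at least two regular orbits, then so does its wreath product with $C_p$. Hence the groups $Q\wr C_p\wr\cdots\wr C_p$ have regular orbits on their natural modules $\GF(q)^n$. Their regular vectors have no zero entry, so the proportion of regular vectors is at most $(1-1/q)^n$, which tends to $0$.
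\end{example}

\begin{example}\label{ex:sharp}
Let $p$ be any odd prime, let $r\equiv1\pmod p$ be a prime, and let $V=\F=\GF(r^p)$. The group $N=\{x^{1-r}\mid x\in\F^\times\}$ has order $(r^p-1)/(r-1)$. So $N=Z\times N_0$, where $Z\le\GF(r)^\times$ has order $p$, $N_0\ne1$, and all prime divisors of $|N_0|$ are congruent to $1$ modulo $p$. Let $\sigma$ be the automorphism $x\mapsto x^r$. Then $H=N\langle\sigma\rangle$ is $p$-rough and irreducible on $V$.

For $z\in Z$, let $H_z$ be generated by $N_0$ and the map $x\mapsto zx^r$, which has order $p$. As in the proof of Lemma~\ref{cosets}, a vector $x\ne0$ fails to be $H_z$-regular if and only if $x^{1-r}\in zN_0$. The $p$ cosets $zN_0$ partition $N$. Hence each of the $p$ subgroups $H_z$ has a regular orbit, but no vector is regular for all of them.
\end{example}

\begin{example}\label{ex:red}
Let $V=\GF(3)^2\oplus\GF(3)^3$, and let $H\cong C_3^3$ consist of the maps
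\[
(a,b)\mapsto\big(a,\ b+(\lambda_1a_1,\ \lambda_2(a_1+a_2),\ \lambda_3(a_1-a_2))\big),\qquad\lambda_1,\lambda_2,\lambda_3\in\GF(3).
\]
The vector $(a,b)$ is regular if and only if $a_1$, $a_1+a_2$ and $a_1-a_2$ are all nonzero, that is, if and only if $a_1\ne0$ and $a_2=0$. So regular vectors exist, but they do not even span $V$. Thus complete reducibility is needed in Theorem~\ref{thmC}.
\end{example}

\begin{example}\label{ex:even}
Let $H=C_3\wr C_3$ act monomially on $V=\GF(4)^3$. Let $H_1$ be the diagonal subgroup, and let $H_2$ be generated by the diagonal matrices of determinant $1$ and a cyclic shift. The $H_1$-regular vectors are those without a zero entry. Such a vector and its cyclic shift have the same product of entries, so they differ by a diagonal matrix of determinant $1$. Hence it is not $H_2$-regular. On the other hand, $(1,1,0)$ is $H_2$-regular. So Theorem~\ref{thmC} fails if $|V|$ is even.
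\end{example}

\section{Outlook}\label{sec:outlook}

Three problems are left open by our results.

First, there is a gap of one vertex between Theorem~\ref{thmA} and Example~\ref{ex:saxl}. It cannot be closed by improving Theorem~\ref{thmC}, because of Example~\ref{ex:sharp}. Nor does Theorem~\ref{coloring} extend to $p$ colorings. To see this, let $P=C_p\wr C_p$, let $X=\{1,\ldots,p\}^\Omega$, and let $c_j(x)$ mark the points $i$ with $x_i=j$. In a good element each value would occur in each block, hence exactly once, and then every $c_j(x)$ would be symmetric. However, neither of these examples concerns Saxl graphs directly.

\begin{question}\label{q1}
In the situation of Theorem~\ref{thmA}, do any $p$ vertices of $\Sigma(G)$ have a common neighbor?
\end{question}

Second, Example~\ref{ex:even} uses two different subgroups, and so it does not rule out an extension of Corollary~\ref{corB} to characteristic $2$.

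\begin{question}\label{q2}
Let $H$ be a group of odd order with a regular orbit on a faithful irreducible module $V$ of characteristic $2$. Is every vector of $V$ the sum of two $H$-regular vectors?
\end{question}

Finally, Rizzoli and Thomas ask whether $\Sigma(G)$ has diameter at most $3$ for every primitive group with $b(G)=2$ \cite[Question 1.4]{RT26}. Corollary~\ref{corB} gives the bound $2$ when $|G|$ is odd. For groups of even order we have no answer, even if $G$ is solvable.

\end{document}
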